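\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\EE{\mathbb E}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cZ{\mathcal Z}
\newcommand\cP{\mathcal P}
\newcommand\gh{\mathfrak h}
\newcommand\sA{\mathsf A}
\newcommand\sB{\mathsf B}
\newcommand\sN{\mathsf N}
\renewcommand\phi{\varphi}
\newcommand\ps[1]{\langle #1\rangle}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\curl{curl}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}

\begin{document}
\title{Ground State and Total Screening of Large Charges in Scalar Quantum Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study charged particles of spin zero in the field of a nucleus, with pair creation and quantized photons, and without mean-field approximation. The ultraviolet cut-off is a lattice. The coupling constant $\alpha>0$ is arbitrary and all the estimates are uniform in the volume.

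We prove that a nucleus of large enough charge $Z$ is totally screened. The ground state carries exactly $Z$ net particles, and the mean electric field outside the nucleus tends to zero in $\ell^2$ as $Z\to\infty$. The screening is due to a Bose condensate. Adding $k$ particles, $|k|\leq\log Z$, costs an energy of order $k^2/\log Z$. At any non-zero chemical potential in the bare mass gap, the excess charge is of order $\log Z$.

Weak charges behave differently. We show that the reduced mean-field energy is always a lower bound to the exact energy. As a consequence, the one-loop formula for charge renormalization is a non-perturbative bound on the screening of a weak charge.
\end{abstract}

\section{Introduction}
This paper is concerned with the ground state of a quantized charged field around a nucleus, when the nucleus is strong enough to create pairs from the vacuum.

For electrons, a non-perturbative theory exists at the mean-field level \cite{HLS,GLS}. Gravejat, Lewin and S\'er\'e \cite{GLS} proved that the reduced Bogoliubov-Dirac-Fock energy has a minimizer for every charge $q$ in an interval containing the nuclear charge $Z$. They showed that the charge seen from far away is that of the bare system divided by $1+\alpha B$, where $B$ grows like the logarithm of the cut-off. For weak nuclei they also estimated $q$ from above, by Lieb's method \cite{Lieb}. Two questions remain. The first is what such a model says about the true quantum theory, in which the electromagnetic field fluctuates. The second is what happens to the observed charge and to the ionization when the nucleus is very strong. We address both for particles of spin zero.

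For such particles the second question is an old one. Schiff, Snyder and Weinberg \cite{SSW} found in 1940 that the Klein-Gordon equation has complex frequencies in a deep potential. The quantized field then has no ground state. Migdal \cite{Migdal} and Klein and Rafelski \cite{KR} argued that the interaction between the particles restores stability through the formation of a charged Bose condensate. Ambj\o rn and Wolfram \cite{AW} observed the stabilization numerically, in a one-dimensional mean-field model. Sanz-Wuhl and Zahn \cite{SZ} recently found in that model that the total field eventually \emph{decreases} when the external charge increases. They mention three space dimensions, and the effect of the quantum fluctuations of the electric field, as open directions. For massless particles, Aharony, Cuomo, Komargodski, Mezei and Raviv-Moshe \cite{ACKMR} obtained complete screening of a supercritical charge from the classical field equations, in the limit $\alpha\to0$ with $\alpha Z$ fixed.

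All these works rely on a semiclassical or mean-field approximation. The rigorous literature on lattice scalar electrodynamics deals with the phases of the vacuum and with Wilson lines of fixed charge, see \cite{BFS,BS,KK,BN,For}. We know of no theorem there on the ground state around a supercritical charge.

We consider here the full lattice Hamiltonian, for any $\alpha>0$ and any bare mass $m>0$. We first prove (Theorem \ref{thm_mf}) that its energy, counted from that of the interacting vacuum, is bounded below by the spin-zero analogue of the reduced energy of \cite{GLS}. There is no error term. It follows that a weak source keeps at least a fraction $1/(1+\alpha B)$ of its Coulomb energy, so that the vacuum is a dielectric at every coupling. Our main result (Theorem \ref{thm_screening}) is that a strong source is nevertheless screened completely:
$$q=Z\qquad\text{and}\qquad \sum_{\text{outside the nucleus}}\ps{\text{electric field}}^2\ \underset{Z\to\infty}{\longrightarrow}\ 0$$
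in the ground state. Finally, we determine the order of magnitude of the ionization energies and of the excess charge (Theorem \ref{thm_ion}).

The main difficulty is the precision required. The energy of the vacuum is proportional to the volume, and it is not known. The nucleus adds a term of order $Z$, and we can locate this term only up to an error of about $\sqrt Z$. But neighbouring charge sectors are separated by $1/\log Z$ only. Correlation inequalities do not apply directly, since an external charge makes the functional integral oscillate.

Our idea is that this oscillation disappears when $Z$ is large. The rough energy estimate is enough to show that the field $\phi$ is large near the nucleus and that its phase is locked to the vector potential. On such configurations, an explicit gauge-invariant phase factor turns the external charge $\nu$ into the real potential $\nu^2/(4|\phi|^2)$, up to an error which tends to zero. The new Hamiltonian contains no external charge and its ground state is a positive function. We compare the different charge sectors to this state, without ever computing its energy.

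Several of our tools are classical. The loop expansion and the diamagnetic inequality are those of Brydges, Fr\"ohlich and Seiler \cite{BFS}. The use of complex translations goes back to McBryan and Spencer \cite{MS}; it was applied to Coulomb systems and gauge theories in \cite{FS,BS}, and the linear-response content of Theorem \ref{thm_mf} is close to these works. The Gaussian correlation inequality is that of Fr\"ohlich and Park \cite{FP}.

Our results have three limitations. They concern spin zero, and the proofs do not extend to the Dirac field. The cut-off is fixed, as in \cite{GLS}, and the size of $Z$ which we need depends on it. Lastly, the scalar field interacts only through the electromagnetic field: there is no quartic term.

The model and the theorems are presented in Section \ref{sec_model}, and Section \ref{sec_proofs} contains the proofs. The appendix is devoted to the energy of the free field in an external potential.

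\section{Model and main results}\label{sec_model}
\subsection{Ultraviolet regularization}
We take the lattice spacing as unit of length, so that $1/m$ is the ratio of the cut-off to the bare mass. Let $\Lambda_R=\{x\in\Z^3:|x|_\infty\leq R\}$. The system lives in the box $\Lambda=\Lambda_L$, whose walls are conducting.

A bond is a pair $b=(x,y)$ with $y=x+e_i$, and $\mathfrak B$ is the set of the bonds with at least one end in $\Lambda$. We write $b\subset\Omega$ when both ends are in $\Omega$, and $\deg_\Omega(x)$ for the number of neighbours of $x$ in $\Omega$. Functions on $\Lambda$ or on $\mathfrak B$ are extended by zero, and $\|\cdot\|$ is their $\ell^2$ norm. We set $(d\lambda)_b=\lambda_y-\lambda_x$. Then $-\Delta=d^*d$ is the Dirichlet Laplacian of $\Lambda$, and $\|d\|^2\leq12$. The Coulomb energy is
$$D(f,g)=4\pi\ps{f,(-\Delta)^{-1}g}.$$
Its kernel is non-negative and bounded by $C/(1+|x-y|)$, uniformly in $L$.

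The variables are the scalar field $\phi_x=r_xe^{i\theta_x}\in\C$, $x\in\Lambda$, and the vector potential $A_b\in\R$, $b\in\mathfrak B$. The electric field and the density of charge are the operators
$$\cE_b=-i\partial_{A_b},\qquad \rho_x=-i\partial_{\theta_x}.$$
The Hamiltonian is the non-compact version of that of Kogut and Susskind \cite{KS},
\begin{equation}\label{def_H}
\boxed{H=\sum_{x\in\Lambda}|\pi_x|^2+\gh_A(\phi)+2\pi\alpha\|\cE\|^2+\frac{1}{8\pi\alpha}\|\curl A\|^2}
\end{equation}
where $\curl A$ is defined on all the plaquettes of $\Z^3$ and
$$|\pi_x|^2=-\frac14\Delta_{\phi_x}=\frac{p_x^2}4+\frac{\rho_x^2}{4r_x^2},\qquad
\gh_A(\phi)=\sum_{b\in\mathfrak B}|\phi_y-e^{iA_b}\phi_x|^2+m^2\sum_{x\in\Lambda}|\phi_x|^2.$$
Here $p_x^2$ stands for the quadratic form $\|\partial_{r_x}\Psi\|^2$.

The nucleus is a function $\nu:\Lambda\to\R$. It enters through the Hilbert space $\cH_\nu$, made of the functions satisfying
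$$\Psi(A+d\lambda,e^{i\lambda}\phi)=e^{i\ps{\lambda,\nu}}\Psi(A,\phi)\qquad\text{for all }\lambda\in\R^\Lambda,$$
which are square integrable on $\{d^*A=0\}\times\C^\Lambda$. On this space we have the Gauss law $d^*\cE+\rho=\nu$, that is,
\begin{equation}\label{Gauss}
\ps{V,\nu-\rho}-\ps{dV,\cE}=0\qquad\text{for all }V\in\R^\Lambda.
\end{equation}
We call $H^\nu$ the operator defined by the form of $H$ on $\cH_\nu$. Restriction to $\{d^*A=0\}$ gives its expression in Coulomb gauge,
\begin{equation}\label{Coulomb_gauge}
H^\nu=\sum_{x\in\Lambda}|\pi_x|^2+\gh_A(\phi)+\frac\alpha2D(\rho-\nu,\rho-\nu)+H_{\rm ph}.
\end{equation}
The photon energy $H_{\rm ph}$ is a harmonic oscillator in the transverse field $A$, with positive frequencies. The operator $H^\nu$ has a compact resolvent. It commutes with the net number of particles $N=\sum_x\rho_x$, whose spectrum is $\Z$.

\subsection{Definition of the energies}
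Let $E_{\rm vac}$ be the lowest eigenvalue of $H^0$. The energy in the sector of charge $q\in\Z$ is
$$E^\nu(q)=\inf{\rm spec}\big(H^\nu|_{N=q}\big)-E_{\rm vac}.$$
The reduced model is obtained as in \cite{GLS}: one drops the photons and keeps only the direct Coulomb term. With $H_{\rm free}=\sum_x|\pi_x|^2+\gh_0(\phi)$ on $L^2(\C^\Lambda)$, its energy is
$$E^\nu_{\rm r}(q)=\inf_\Gamma\Big\{\tr(H_{\rm free}\Gamma)-\inf{\rm spec}\,H_{\rm free}+\frac\alpha2D(\rho_\Gamma-\nu,\rho_\Gamma-\nu)\Big\}.$$
The infimum is over the states $\Gamma$ whose density $\rho_\Gamma(x)=\tr(\rho_x\Gamma)$ has sum $q$.

\subsection{Charge renormalization for weak nuclei}
The one-loop polarizability of the vacuum is
\begin{equation}\label{def_B}
B(m)=\pi\int_{[-\pi,\pi]^3}\frac{\sin^2k_1}{\big(m^2+\sum_i(2-2\cos k_i)\big)^{5/2}}\frac{dk}{(2\pi)^3}=\frac1{6\pi}\log\frac1m+\underset{m\to0}{O}(1).
\end{equation}

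\begin{thm}[The reduced energy is a lower bound]\label{thm_mf}
For all $\alpha,m>0$, $L\geq1$, $\nu\in\R^\Lambda$ and $q\in\Z$, we have
\begin{equation}\label{mf_bound}
E^\nu(q)\geq E^\nu_{\rm r}(q)\qquad\text{and}\qquad E^0(q)\geq m|q|.
\end{equation}
If $v:=4\pi\alpha\|(-\Delta)^{-1}\nu\|_\infty<m$, then
\begin{equation}\label{Landau}
\boxed{\frac{\alpha}{1+\alpha B(\sqrt{m^2-v^2})}\,\frac{D(\nu,\nu)}2\ \leq\ \min_qE^\nu(q)\ \leq\ \alpha\,\frac{D(\nu,\nu)}2.}
\end{equation}
\end{thm}

As $v\to0$, the coefficient on the left becomes $\alpha/(1+\alpha B(m))$. This is the renormalized coupling constant of \cite{GLS}, with the factor $1/(6\pi)$ of spin zero in place of $2/(3\pi)$. In the full theory it is thus a lower bound, valid for any $\alpha$ and any cut-off.

\subsection{Total screening of large nuclei}
We now fix a finite set $S\subset\Z^3$. A \emph{nucleus of charge $Z$} is a function $\nu:\Z^3\to\{0,1,2,\dots\}$, supported in $S$, with $\sum_x\nu_x=Z$. A point nucleus is an example.

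\begin{thm}[Total screening]\label{thm_screening}
Let $\alpha,m>0$. There are constants $Z_0,C,c>0$, depending only on $\alpha$, $m$ and $S$, with the following property. If $\nu$ is a nucleus of charge $Z\geq Z_0$ and $L\geq C\log Z$, then every normalized ground state $\Psi$ of $H^\nu$

\smallskip\noindent $(i)$ is exactly neutral: $N\Psi=Z\Psi$;

\smallskip\noindent $(ii)$ has almost no mean electric field outside the nucleus:
\begin{equation}\label{no_field}
\boxed{\sum_{b\text{ with no end in }S}\ps{\Psi,\cE_b\Psi}^2\leq CZ^{-1/16};}
\end{equation}

\noindent $(iii)$ contains a condensate: there are an integer $R'\geq c\log Z$ and a function $u$ with $u_x\geq cZ^{31/64}$ on $\Lambda_{R'}$, such that $\ps{\Psi,G\Psi}\leq CZ^{-3/8}$, where
\begin{equation}\label{def_G}
G=\sum_{x\in\Lambda_{R'}}\Big(\frac{r_x}{u_x}-1\Big)^2+\sum_{b\subset\Lambda_{R'}}\Big|\frac{\phi_y}{u_y}-e^{iA_b}\frac{\phi_x}{u_x}\Big|^2.
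\end{equation}
\end{thm}

By the Gauss law, \eqref{no_field} implies that the mean total charge inside any fixed closed surface surrounding $S$ tends to zero. The observed charge is therefore not a fixed multiple of the bare one: it vanishes in the limit $Z\to\infty$. Statement $(iii)$ is a gauge-invariant form of the condensation predicted in \cite{Migdal,KR}. It says that $|\phi_x|$ is close to a large deterministic value, and that the phases are locked, on a cube of size $\log Z$. We have not tried to optimize the exponents.

\subsection{Ionization}
\begin{thm}[Ionization energies and excess charge]\label{thm_ion}
Under the assumptions of Theorem \ref{thm_screening}, we have for all $k\in\Z$
\begin{equation}\label{charging}
c\,\min\Big(\frac{k^2}{\log Z},|k|\Big)\leq E^\nu(Z+k)-E^\nu(Z)\leq C\frac{k^2}{\log Z}.
\end{equation}
Let moreover $0<|\mu|<m$, and allow $Z_0,C,c$ to depend on $\mu$. Then any minimizer $q$ of $E^\nu(q)-\mu q$ satisfies
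\begin{equation}\label{excess}
\boxed{c\log Z\leq\frac{q-Z}{\mu}\leq C\log Z.}
\end{equation}
\end{thm}

The atom thus behaves like a conductor of radius of order $\log Z$. The ions in \eqref{excess} are bound uniformly in the volume. Indeed, the minimality of $q$ and \eqref{mf_bound} give the strict binding inequalities
$$E^\nu(q)\leq E^\nu(q-k)+E^0(k)-(m-|\mu|)|k|,\qquad k\in\Z.$$
We make no claim for $|\mu|\geq m$, and the physical mass may be larger than $m$. For comparison, a non-relativistic bosonic atom binds about $1.21Z$ particles \cite{BL,Solovej}. In the present model, pair creation restores asymptotic neutrality.

\section{Proofs}\label{sec_proofs}
\subsection{Comparison inequalities}
We shall need to modify the scalar field locally. Let $\Omega\subset\Lambda$, let $c_x\geq\deg_\Omega(x)+m^2/2$ for $x\in\Omega$, and let $U$ be a bounded continuous function of $(r_x)_{x\in S}$. We take $U=0$ unless $S\subset\Omega$. We denote by $H[\Omega,c,U]$ the Hamiltonian \eqref{def_H} in which the scalar field lives on $\Omega$ only and $\gh_A$ is replaced by $\gh^c_A+U$, with
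$$\gh_A^c(\phi)=\sum_{x\in\Omega}c_x|\phi_x|^2-2\re\sum_{b\subset\Omega}\overline{\phi_y}\,e^{iA_b}\phi_x.$$
The gauge field is unchanged. We call $E[\Omega,c,U]$ the lowest eigenvalue on $\cH_0$. We omit $c$ when $c\equiv6+m^2$, and $U$ when it vanishes. Thus $E[\Lambda]=E_{\rm vac}$, and $E[\emptyset]=E_{\rm ph}$ is the lowest eigenvalue of $H_{\rm ph}$.

For $W\in\R^\Omega$, let $F_{\Omega,c}(W)$ be the change in the ground state energy of the free field $\sum_{\Omega}|\pi_x|^2+\gh_0^c$ when $-\ps{W,\rho}$ is added. This function is studied in the appendix. We identify $\gh_0^c$ with its matrix.

\begin{prop}[Comparison inequalities]\label{prop_comp}
Let $\eta\in\R^\Lambda$ and $j\in\R^{\mathfrak B}$.

\smallskip\noindent $(i)$ If $\gh_0^c-W^2>0$, then on $\cH_\eta$
$$H[\Omega,c]-\ps{W,\rho}+\ps{j,\cE}\geq E[\Omega,c]+F_{\Omega,c}(W)-\frac{\|j\|^2}{8\pi\alpha}.$$

\noindent $(ii)$ If $c'\leq c$, then $E[\Omega,c']\geq E[\Omega,c]-m^{-1}\sum_x(c_x-c'_x)$.

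\smallskip\noindent $(iii)$ If $\Omega_1\cap\Omega_2=\emptyset$ and $S\subset\Omega_1$, then $E[\Omega_1\cup\Omega_2,U]+E_{\rm ph}\leq E[\Omega_1,U]+E[\Omega_2]$.

\smallskip\noindent $(iv)$ Let $\mu_0<m$. Assume that $|W|\leq\mu_0$ and that $W=0$ on $\Lambda_R$, with $R$ large. Then on $\cH_\eta$
$$H[\Lambda,U]-\ps{W,\rho}+\ps{j,\cE}\geq E[\Lambda,6+m^2-\varepsilon1_S,U]+F_{\Lambda\setminus S}(W)-\frac{\|j\|^2}{8\pi\alpha},$$
where $\varepsilon=C'e^{-R/C'}$ and $C'$ depends only on $m$, $\mu_0$ and $S$.
\end{prop}

\subsubsection*{Step 1: Reduction to a transfer operator.}
We have $2\pi\alpha\|\cE\|^2+\ps{j,\cE}=2\pi\alpha\|\cE+j/(4\pi\alpha)\|^2-\|j\|^2/(8\pi\alpha)$. The shift of $\cE$ is removed by the factor $e^{i\ps{j,A}/(4\pi\alpha)}$, which only changes $\eta$. As $\eta$ is arbitrary, we may assume that $j=0$. In Coulomb gauge, our operator is then the form sum of
$$\sA=\sum_{x\in\Omega}|\pi_x|^2+\Big(\frac\alpha2D(\rho-\eta,\rho-\eta)-\ps{W,\rho}\Big)+H_{\rm ph}\quad\text{and}\quad\sB=\gh_A^c+U.$$
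The three terms of $\sA$ commute and are bounded below, and $\sB\geq m^2\|\phi\|^2/2-C$. Hence $T_\delta=e^{-\delta\sB/2}e^{-\delta\sA}e^{-\delta\sB/2}$ is trace-class. We claim that, with $1/\delta$ an integer,
\begin{equation}\label{transfer}
\inf{\rm spec}(\sA+\sB)=-\lim_{\delta\to0}\lim_{n\to\infty}\frac1{n\delta}\log\tr T_\delta^n.
\end{equation}
The inner limit is $\delta^{-1}\log\|T_\delta\|$. We may assume that $\sA,\sB\geq0$. The Trotter-Kato formula \cite{Kato}, which states that $T_\delta^{1/\delta}\to e^{-(\sA+\sB)}$ strongly, gives $\liminf\|T_\delta\|^{1/\delta}\geq\|e^{-(\sA+\sB)}\|$.

Conversely, let $\sA_M=\min(\sA,M)$, $\sB_M=\min(\sB,M)$ and $e_M=\inf{\rm spec}(\sA_M+\sB_M)$. Then
$$\|T_\delta\|\leq\|e^{-\delta\sA_M/2}e^{-\delta\sB_M/2}\|^2=1-\delta e_M+O(\delta^2).$$
Let $\psi_M$ be a normalized almost minimizer for $e_M$. For $M\geq M'$ we have $\psi_M=1(\sA\leq M')1(\sB\leq M')\psi_M+O(M'^{-1/2})$, and this product of projections is compact. So $(\psi_M)$ is precompact. By monotone convergence, $e_M\to\inf{\rm spec}(\sA+\sB)$, and \eqref{transfer} follows.

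\subsubsection*{Step 2: A Gaussian representation.}
Let $(\zeta_t)_{t\in\Z/n\Z}$ be independent centred Gaussian vectors in $\R^\Lambda$, with $\EE e^{i\ps{\zeta_t,f}}=e^{-\delta\alpha D(f,f)/2}$. Let $(A_t)$ be independent of them, with a density proportional to $\prod_te^{-\delta H_{\rm ph}}(A_t,A_{t+1})$. It is centred Gaussian too. We write
$$e^{-\delta\frac\alpha2D(\rho-\eta,\rho-\eta)+\delta\ps{W,\rho}}=\EE\,e^{\ps{i\zeta_t+\delta W,\rho}-i\ps{\zeta_t,\eta}}.$$
At one site, the kernel of $e^{z\rho}e^{-\delta|\pi|^2}$ is
$$(\pi\delta)^{-1}\exp\big(-\delta^{-1}(|\phi|^2+|\phi'|^2-e^z\overline{\phi'}\phi-e^{-z}\overline\phi\phi')\big).$$
For imaginary $z$ this is the rotated heat kernel. The formula extends to all $z$ because the angular Fourier coefficients of the heat kernel decay faster than any exponential. We obtain, for $n\geq3$,
\begin{equation}\label{representation}
\tr T^n_\delta=\tr(e^{-n\delta H_{\rm ph}})\;\EE\Big[e^{-i\sum_t\ps{\zeta_t,\eta}}\cZ_W\Big],
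\end{equation}
$$\cZ_W=(\pi\delta)^{-n|\Omega|}\int_{\C^{\Omega\times\Z/n\Z}}\exp\Big(-\delta^{-1}\ps{\phi,\mathsf M_W\phi}-\delta\sum_tU(\phi_t)\Big)d\phi.$$
Here $\mathsf M_W=\mathsf d-\sN_W$, and $\mathsf d$ is diagonal with entries $2+\delta^2c_x$. The matrix $\sN_W$ has entries $\delta^2e^{\pm iA_{t,b}}$ between neighbours in space, and $e^{\pm(i\zeta_{t,x}+\delta W_x)}$ between neighbours in time. The sign depends on the direction of the step.

Let $|\sN_W|$ be the matrix of the moduli of these entries. It equals $\sN_W$ at $\zeta=A=0$. The symmetric part of $\mathsf d-|\sN_W|$ is bounded below by
$$\delta^2(\gh_0^c-W_\delta^2),\qquad\text{where }W_\delta^2:=2\delta^{-2}(\cosh(\delta W)-1).$$
This is positive for small $\delta$. Therefore $|\ps{\phi,\sN_W\phi}|\leq a\ps{\phi,\mathsf d\phi}$ with some $a<1$ independent of $(\zeta,A)$, and the same holds for $|\sN_W|$. This justifies Fubini's theorem in \eqref{representation} and the absolute convergence of the expansions below.

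\subsubsection*{Step 3: Proof of $(i)$.}
When $U=0$ we have $\cZ_W=1/\det\mathsf M_W$. We expand $\log\det\mathsf M_W$ in powers of $\mathsf d^{-1}\sN_W$. A closed walk $\omega$ contributes $\kappa(\omega)e^{i\gamma(\omega)+\delta W(\omega)}$. The weight $\kappa(\omega)>0$ does not depend on $(\zeta,A,W)$, the phase $\gamma(\omega)$ is a real linear function of $(\zeta,A)$, and $W(\omega)$ is the signed sum of $W$ over the time steps. Reversing the walk preserves $\kappa$ and changes the signs of $\gamma$ and $W(\omega)$. Hence
\begin{align}
\log\frac{|\cZ_W|}{\cZ_0}&=\sum_\omega\kappa(\omega)\cos\gamma(\omega)\,\big(\cosh(\delta W(\omega))-1\big)\nonumber\\
&\leq\sum_\omega\kappa(\omega)\big(\cosh(\delta W(\omega))-1\big)=:\ell_{n,\delta}.\label{loops}
\end{align}
The right side is the value of the left side at $\zeta=A=0$. By Fourier transformation in time, with $\hat\xi(W)=2\delta^{-2}(1-\cos(\delta\xi-i\delta W))$,
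$$\lim_{n\to\infty}\frac{\ell_{n,\delta}}{n\delta}=\frac1{2\pi}\int_{-\pi/\delta}^{\pi/\delta}\log\frac{\det(\gh_0^c+\hat\xi(0))}{|\det(\gh^c_0+\hat\xi(W))|}\,d\xi.$$
Since $|\det X|\geq\det\re X$ when $\re X>0$, the integrand is at most $C/(1+\xi^2)$, uniformly for small $\delta$. By Fatou's lemma and Lemma \ref{lem_F}, the upper limit as $\delta\to0$ is at most $-F_{\Omega,c}(W)$. It remains to bound the expectation in \eqref{representation} by $e^{\ell_{n,\delta}}\EE\cZ_0$ and to use \eqref{transfer}.

\subsubsection*{Step 4: Proof of $(ii)$ and $(iii)$.}
Here $W=\eta=0$. When $U=0$, the expansion in walks gives
$$-\frac{\partial\log\cZ_0}{\partial c_x}=\delta^2\sum_t\mathsf M_0^{-1}(x,t;x,t)\leq\delta^2\sum_t(\mathsf d-|\sN_0|)^{-1}(x,t;x,t).$$
As $\gh_0^c\geq m^2/2$, the right side divided by $n\delta$ has a limit at most
$$\frac\delta{2\pi}\int_{-\pi}^{\pi}\frac{dp}{2-2\cos p+\delta^2m^2/2}\leq\frac1m$$
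when $n\to\infty$. This proves $(ii)$.

For $(iii)$, we expand $\exp(\delta^{-1}\ps{\phi,\sN_0\phi})$ in monomials and integrate over the phases of $\phi$. This gives $\cZ_0=\sum_\gamma z_\gamma\cos\gamma$, with $z_\gamma\geq0$ and $\gamma$ linear in $(\zeta,A)$. Deleting the bonds between $\Omega_1$ and $\Omega_2$ removes some of the terms, and leaves the product $\cZ_0^{\Omega_1}\cZ_0^{\Omega_2}$. For centred jointly Gaussian variables, $\EE\cos\gamma>0$ and
$$\EE(\cos\gamma\cos\gamma')=\EE\cos\gamma\;\EE\cos\gamma'\,\cosh\EE(\gamma\gamma')\geq\EE\cos\gamma\;\EE\cos\gamma'.$$
Thus $\EE\cZ_0\geq\EE\cZ_0^{\Omega_1}\,\EE\cZ_0^{\Omega_2}$, which implies $(iii)$.

\subsubsection*{Step 5: Proof of $(iv)$.}
We integrate first over the variables $\phi_{x,t}$ with $x\notin S$. Denoting by $\mathsf M'_W$ the corresponding block of $\mathsf M_W$, we get the factor
$$(\det\mathsf M'_W)^{-1}\exp\big(\delta^{-1}\ps{\phi_S,\sN_0(\mathsf M_W')^{-1}\sN_0\,\phi_S}\big).$$
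The remaining factors are positive and do not depend on $W$, since $W=0$ on $S$. The determinant is estimated by \eqref{loops}, with $\Omega=\Lambda\setminus S$.

The scalar product is a sum over walks which go from $S$ to $S$ through $\Lambda\setminus S$. We pair each walk with its reverse. The real part of the scalar product then exceeds its value for $W=0$ by at most
$$\sum_\omega\kappa(\omega)\big(\cosh(\delta W(\omega))-1\big)\,|\phi_{{\rm start}(\omega)}|\,|\phi_{{\rm end}(\omega)}|,$$
where $\kappa(\omega)$ is now the weight in the Neumann series. This is a quadratic form with a symmetric non-negative kernel, so it is bounded by the largest row sum times $\|\phi_S\|^2$. Summing over the final time, we find that a row sum is $\delta^2$ times a sum of at most $36|S|$ terms
$$\big[(h'-W_\delta^2)^{-1}-(h')^{-1}\big](y,y').$$
Here $y,y'$ are neighbours of $S$, and $h'$ is the restriction of $\gh_0$ to $\Lambda\setminus S$. Only the walks in $\Z^3$ which leave $\Lambda_R$ contribute to this difference. Since $W_\delta^2\leq\mu_1^2:=(\mu_0^2+m^2)/2$ for small $\delta$, the difference is at most
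$$\sum_{k\geq R-C}\frac{6^k}{(6+m^2-\mu_1^2)^{k+1}}.$$
The exponent in $\cZ_W$ therefore increases by at most $\delta\varepsilon\sum_t\sum_{x\in S}|\phi_{x,t}|^2$. This amounts to replacing $c_x$ by $c_x-\varepsilon$ on $S$, and we conclude as in Step 3.\qed

\subsection{Proof of Theorem \ref{thm_mf}}
Let $\mu\in\R$ and $V\in\R^\Lambda$ be such that $W=\mu+V$ satisfies $\gh_0-W^2>0$. By \eqref{Gauss}, we have on $\cH_\nu$
$$H-\mu N=H-\ps{W,\rho}-\ps{dV,\cE}+\ps{V,\nu}.$$
Proposition \ref{prop_comp} $(i)$ gives
\begin{equation}\label{dual}
E^\nu(q)\geq\mu q+\ps{V,\nu}-\frac{\|dV\|^2}{8\pi\alpha}+F_\Lambda(\mu+V).
\end{equation}
Taking $V=0$ and $\mu\to\pm m$, we obtain $E^0(q)\geq m|q|$ by Lemma \ref{lem_F}.

Let $g(\sigma)$ be the infimum of $\tr(H_{\rm free}\Gamma)-\inf{\rm spec}\,H_{\rm free}$ under the constraint $\rho_\Gamma=\sigma$. This is a finite, non-negative and convex function on $\R^\Lambda$. So $g(\sigma)+\frac\alpha2D(\sigma-\nu,\sigma-\nu)$ has a minimizer $\sigma$ on the hyperplane $\sum\sigma_x=q$. With $V=4\pi\alpha(-\Delta)^{-1}(\nu-\sigma)$, there is a $\mu$ such that $W=\mu+V$ is a subgradient of $g$ at $\sigma$. Then $F_\Lambda(W)=g(\sigma)-\ps{W,\sigma}$, and the right side of \eqref{dual} equals $E^\nu_{\rm r}(q)$.

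As $F_\Lambda(W)$ is finite, we have $\gh_0-W^2\geq0$ by Lemma \ref{lem_F}. We can therefore apply \eqref{dual} to $(s\mu,sV)$ for $0<s<1$. By concavity $F_\Lambda(sW)\geq sF_\Lambda(W)$, and $s\to1$ yields \eqref{mf_bound}.

The lower bound in \eqref{Landau} follows from \eqref{dual} and Lemma \ref{lem_B}, with $\mu=0$ and
$$V=\frac{4\pi\alpha}{1+\alpha B(\sqrt{m^2-v^2})}(-\Delta)^{-1}\nu.$$
For the upper bound, we use the ground state of $H^0$ as a trial state in \eqref{Coulomb_gauge}. It can be taken real, so that $\rho_x$ has expectation zero.\qed

\subsection{Proof of Theorems \ref{thm_screening} and \ref{thm_ion}}
We fix $\mu_0\in(0,m)$. From now on, constants depend only on $\alpha$, $m$, $S$ and $\mu_0$, and $Z$ is large. We set $R=\lceil C_1\log Z\rceil$ and assume that $L\geq2R+1$. The constant $C_1$ is taken large enough to have $\varepsilon\leq Z^{-2}$ in Proposition \ref{prop_comp} $(iv)$; a second condition appears in Step 1. We write $\Lambda_{\rm out}=\Lambda\setminus\Lambda_R$ and $E_{\rm out}=E[\Lambda_{\rm out}]$.

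We study the operators
$$K=H^\nu-\mu(N-Z)+\ps{j,\cE},$$
where $|\mu|\leq\mu_0$, $\|j\|\leq1$, and $j$ vanishes on the bonds with an end in $S$. By \eqref{Gauss}, both perturbations are linear in $\cE$, so $K$ is bounded below and has a compact resolvent.

\subsubsection*{Step 1: The classical condensate.}
Let
$$\gh^{\rm in}_A(\phi)=\sum_{b\subset\Lambda_R}|\phi_y-e^{iA_b}\phi_x|^2+m^2\sum_{x\in\Lambda_R}|\phi_x|^2.$$
Let $u\geq0$ minimize $\gh_0^{\rm in}(u)+\sum_x\nu_x^2/(4u_x^2)$ on $\R_+^{\Lambda_R}$, and call $e$ the minimum. If $u$ vanished at a site next to one where it is positive, raising it would lower the energy. Hence $u>0$ and
\begin{equation}\label{eq_u}
(\deg_{\Lambda_R}(x)+m^2)u_x-\sum_{y\sim x}u_y=(W^*_x)^2u_x,\qquad W^*:=\frac{\nu}{2u^2}.
\end{equation}
Multiplying by $u$ gives $e=\ps{\nu,W^*}$.

The trial function $\sqrt Z1_S$ shows that $e\leq CZ$, hence $u\leq C\sqrt Z$. At a site $x_0$ where $\nu_{x_0}\geq Z/|S|$, it also shows that $u_{x_0}\geq c\sqrt Z$. By \eqref{eq_u}, $u_y\leq(6+m^2)u_x$ for neighbouring sites. Consequently, if $S'$ is the union of $S$ and its neighbours,
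\begin{equation}\label{size_u}
c\sqrt Z\leq u\leq C\sqrt Z\ \text{ on }S',\qquad 0\leq W^*\leq C,\qquad W^*_{x_0}\geq c.
\end{equation}
For the same reason, $u^2\geq cZ^{31/32}$ on $\Lambda_{R'}$ for $R'=\lfloor c_1\log Z\rfloor$, if $c_1$ is small enough. This defines the function $G$ in \eqref{def_G}. Outside $S$, \eqref{eq_u} gives $u_x\leq6(6+m^2)^{-1}\max_{y\sim x}u_y$. So $u$ decays exponentially, and $u\leq1$ on the boundary of $\Lambda_R$ if $C_1$ is large enough.

Equation \eqref{eq_u} also yields the identity
\begin{equation}\label{gsr}
\gh_A^{\rm in}(\phi)-\sum_x(W^*_x)^2r_x^2=\sum_{b\subset\Lambda_R}u_xu_y\Big|\frac{\phi_y}{u_y}-e^{iA_b}\frac{\phi_x}{u_x}\Big|^2.
\end{equation}
We denote by $\cP$ the sum of the right side and of $(r_{x_0}-u_{x_0})^2$. The term of a bond in \eqref{def_G} dominates $(r_y/u_y-r_x/u_x)^2$. Joining each site of $\Lambda_{R'}$ to $x_0$ by a path, we find
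\begin{equation}\label{G_P}
G\leq C(R')^4Z^{-31/32}\,\cP\leq CZ^{-15/16}\,\cP.
\end{equation}

We can now introduce the Hamiltonian to which $H^\nu$ will be compared. It acts on $\cH_0$ and is
\begin{equation}\label{def_H+}
H_+=H+U-\frac{\|dW^*\|^2}{8\pi\alpha},\qquad U=\sum_{x\in S}\frac{\nu_x^2}{4\max(r_x,u_x/2)^2}.
\end{equation}
In Coulomb gauge, $H_+$ is an elliptic operator of second order with real coefficients. By the Perron-Frobenius theorem, its lowest eigenvalue $E_+$ is simple and has a positive normalized eigenfunction $\Psi_+$. This function is invariant under the global rotations of $\phi$, so $N\Psi_+=0$.

\subsubsection*{Step 2: Rough lower bounds.}
\begin{lemma}\label{lem_lower}
We have
\begin{align}
K&\geq E_{\rm out}+e-CR^2+c\Big(\cP+\sum_{x\in S'}\big(p_x^2+(\rho_x-\nu_x)^2\big)\Big),\label{lower_K}\\
H_+&\geq E_{\rm out}+e-CR^2+c\Big(\cP+\sum_{x\in S'}|\pi_x|^2\Big),\label{lower_H+}
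\end{align}
and $H_+-\frac{m^2}2\sum_{x\in S}r_x^2\geq E_{\rm out}-CR^2$.
\end{lemma}
\begin{proof}
Let $W$ equal $W^*$ on $\Lambda_R$ and $\mu$ on $\Lambda_{\rm out}$, and let $V=W-\mu$. Then $\|dV\|^2\leq CR^2$. By \eqref{Gauss},
$$K=H-\ps{W,\rho}+\ps{j-dV,\cE}+e.$$
We drop the non-negative terms of $\gh_A$ which join $\Lambda_R$ to $\Lambda_{\rm out}$. This gives $K\geq e+K_{\rm in}+K_{\rm out}$, where
\begin{align*}
K_{\rm in}&=\sum_{x\in\Lambda_R}\Big(\frac{p_x^2}4+\frac{(\rho_x-2W^*_xr_x^2)^2}{4r_x^2}\Big)+\gh_A^{\rm in}-\sum_x(W_x^*)^2r_x^2,\\
K_{\rm out}&=H[\Lambda_{\rm out},c']-\mu\sum_{x\in\Lambda_{\rm out}}\rho_x+\ps{j-dV,\cE},
\end{align*}
and $c'_x=6+m^2-\deg_{\Lambda_R}(x)$.

The operator $K_{\rm out}$ commutes with $\rho_x$ and $r_x$ for $x\in\Lambda_R$. Let us fix their values, and call $\eta=\nu-\rho|_{\Lambda_R}$. The remaining variables are described by the space $\cH_\eta$. Since $\eta$ is supported in $\Lambda_R$, the Gauss law gives $\ps{d\eta,\cE}=\|\eta\|^2$ there. We add $t(\|\eta\|^2-\ps{d\eta,\cE})=0$ to $K_{\rm out}$, with $t=\pi\alpha/6$. By Proposition \ref{prop_comp} $(i)$ and $(ii)$, and since $F$ vanishes on constants,
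\begin{equation}\label{K_out}
K_{\rm out}\geq E[\Lambda_{\rm out},c']+t\|\eta\|^2-\frac{\|j-dV-t\,d\eta\|^2}{8\pi\alpha}\geq E_{\rm out}-CR^2+\frac t2\|\eta\|^2.
\end{equation}
At the site $x_0$, we minimize over the value of $\rho$ and use \eqref{size_u} to get
$$\frac{(\rho-2W^*r^2)^2}{4r^2}+\frac t4(\rho-\nu)^2\geq\frac{4(W^*)^2(u^2-r^2)^2}{4r^2+4/t}\geq c(r-u)^2.$$
With \eqref{gsr}, this proves \eqref{lower_K}.

For $H_+$ we drop the same bonds. The argument for \eqref{K_out}, with $\nu=\mu=j=V=0$, shows that the outer part is at least $E_{\rm out}-CR^2$. In the inner part we use \eqref{gsr} and the inequality
$$\frac{\nu^2}{4\max(r,u/2)^2}+(W^*)^2r^2-\nu W^*\geq(W^*)^2(r-u)^2.$$
Indeed, the left side equals $(W^*)^2(u^2/r-r)^2$ for $r\geq u/2$, and is at least $2(W^*)^2u^2$ otherwise. This gives \eqref{lower_H+}. For the last claim, we simply use $U\geq0$ and $\gh_A^{\rm in}\geq m^2\sum_Sr_x^2$.
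\end{proof}

\subsubsection*{Step 3: A rough upper bound.}
\begin{lemma}\label{lem_upper}
We have $E_+\leq E_{\rm out}+e+CZ^{9/16}$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop_comp} $(iii)$, it suffices to show that $E[\Lambda_R,U]\leq E_{\rm ph}+e+C\sqrt ZR^6$. We work in Coulomb gauge. Let $\Omega_{\rm ph}$ be the Gaussian ground state of $H_{\rm ph}$. Our trial state is the normalized multiple of
$$\Omega_{\rm ph}(A)\exp\Big(-\frac{\sqrt Z}2\sum_{b\subset\Lambda_R}A_b^2-\frac12\sum_{x\in\Lambda_R}\Big[(\re\phi_x-u_x)^2+\frac{(\im\phi_x)^2}{\sqrt Z}\Big]\Big).$$
If $\Sigma$ is the covariance of $(A_b)_{b\subset\Lambda_R}$ in $\Omega_{\rm ph}$, the new covariance is $\Sigma(1+2\sqrt Z\Sigma)^{-1}\leq1/(2\sqrt Z)$. By the ground state representation,
$$\ps{H_{\rm ph}}-E_{\rm ph}\leq2\pi\alpha Z\sum_{b\subset\Lambda_R}\ps{A_b^2}\leq C\sqrt ZR^3.$$
Using $u^2\leq CZ$, we find at each site and on each bond of $\Lambda_R$
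$$\ps{|\pi_x|^2}\leq C,\qquad\ps{\rho_x^2}\leq C\sqrt Z,\qquad\ps{|\phi_x|^2}\leq u_x^2+C\sqrt Z,$$
$$\ps{|\phi_y-e^{iA_b}\phi_x|^2}\leq(u_y-u_x)^2+u_xu_y\ps{A_b^2}+C\sqrt Z\leq(u_y-u_x)^2+C\sqrt Z.$$
As $u\leq1$ on the boundary, the bonds leaving $\Lambda_R$ contribute at most $C\sqrt ZR^2$. The Coulomb term is at most $CR^3\sum_x\ps{\rho_x^2}\leq C\sqrt ZR^6$.

Finally, $U$ has Lipschitz constant $C\sqrt Z$. On $S$ we have $|r_x-u_x|\leq|\re\phi_x-u_x|+(\im\phi_x)^2/(2u_x)$, whose expectation is bounded. So $\ps U\leq\sum\nu_x^2/(4u_x^2)+C\sqrt Z$, and the lemma follows.
\end{proof}

\subsubsection*{Step 4: Localization.}
Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Let $f=\chi(Z^{1/8}G)$, which is gauge invariant. We use the notation
$$|\nabla f|^2=\frac14\sum_x|\nabla_{\phi_x}f|^2+2\pi\alpha\sum_b|\partial_{A_b}f|^2.$$
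On the set $\mathcal G=\{G\leq Z^{-1/8}\}$ we have $|\nabla G|^2\leq CG$, since each variable occurs in a bounded number of terms of $G$. Hence $|\nabla f|^2\leq CZ^{1/4}G$.

Let $\Psi$ be a normalized eigenfunction of $X=K$ or $X=H_+$, with eigenvalue $E$, and assume that $\ps{\Psi,\cP\Psi}\leq CZ^{9/16}$. By \eqref{G_P} and Chebyshev's inequality,
\begin{equation}\label{G_small}
\ps{\Psi,G\Psi}\leq CZ^{-3/8},\qquad\|f\Psi\|^2\geq1-CZ^{-1/4}.
\end{equation}
The terms of first order in $K$ do not contribute to the IMS localization formula, which reads
\begin{equation}\label{IMS}
\ps{f\Psi,(X-E)f\Psi}=\ps{\Psi,|\nabla f|^2\Psi}\leq CZ^{-1/8}.
\end{equation}
By \eqref{lower_H+} and Lemma \ref{lem_upper}, all this applies to $\Psi_+$. We also have
\begin{equation}\label{kinetic_+}
\sum_{x\in S'}\ps{\Psi_+,|\pi_x|^2\Psi_+}\leq CZ^{9/16}.
\end{equation}

\subsubsection*{Step 5: Removal of the external charge.}
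On $\mathcal G$ we have $|r_x/u_x-1|\leq Z^{-1/16}$ for $x\in\Lambda_{R'}$. For $b\subset\Lambda_{R'}$, the gauge-invariant angle $A_b-\theta_y+\theta_x$ has a representative $a_b$ modulo $2\pi$ with $|a_b|\leq CZ^{-1/16}$. It is a smooth function near $\mathcal G$. We define
$$w_x=\frac{\nu_x}{2r_x^2},\qquad\Theta=\ps{\nu,\theta}+\frac{\ps{dw,a}}{4\pi\alpha}.$$
Since $\nu$ takes integer values, $e^{i\Theta}$ is well defined near $\mathcal G$. Multiplication by $e^{i\Theta}$ maps the functions of $\cH_0$ supported in $\mathcal G$ onto those of $\cH_\nu$.

\begin{lemma}\label{lem_phase}
This map transforms $N-Z$ into $N$ and leaves $\ps{j,\cE}$ unchanged. If $\psi\in\cH_0$ is supported in $\mathcal G$ and $\|\psi\|\leq1$, then
$$\big|\ps{e^{i\Theta}\psi,He^{i\Theta}\psi}-\ps{\psi,H_+\psi}\big|\leq CZ^{-1/16}+\frac C{\sqrt Z}\sum_{x\in S'}\big(\|\partial_{r_x}\psi\|+\|r_x^{-1}\rho_x\psi\|\big).$$
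\end{lemma}
\begin{proof}
Let $s=d^*dw/(4\pi\alpha)$. It is bounded on $\mathcal G$, supported in $S'$, and $\sum_xs_x=0$. Conjugation by $e^{i\Theta}$ amounts to the substitutions
$$\cE\mapsto\cE+\frac{dw}{4\pi\alpha},\qquad\rho_x\mapsto\rho_x+\nu_x-s_x,\qquad\partial_{r_x}\mapsto\partial_{r_x}+i\,\partial_{r_x}\Theta.$$
This proves the first claim, since $j$ and $dw$ have disjoint supports. Next we compute
\begin{align*}
2\pi\alpha\Big\|\cE+\frac{dw}{4\pi\alpha}\Big\|^2&=2\pi\alpha\|\cE\|^2+\ps{w,d^*\cE}+\frac{\|dw\|^2}{8\pi\alpha},\\
\sum_x\frac{(\rho_x+\nu_x-s_x)^2}{4r_x^2}&=\sum_x\frac{\rho_x^2+\nu_x^2}{4r_x^2}+\ps{w,\rho}-\frac{\|dw\|^2}{4\pi\alpha}+\sum_x\frac{s_x^2-2s_x\rho_x}{4r_x^2}.
\end{align*}
The two terms $\ps{w,d^*\cE}$ and $\ps{w,\rho}$ \emph{cancel exactly}, by the Gauss law on $\cH_0$.

On $\mathcal G$ we have $\sum_x\nu_x^2/(4r_x^2)=U$ and $\|dw\|^2=\|dW^*\|^2+O(Z^{-1/16})$. We recognize $H_+$. The remaining terms are the last sum above and those containing $\partial_{r_x}\Theta$. They satisfy the stated bound because, on $\mathcal G$,
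$$\frac{|s_x|}{r_x}\leq\frac C{\sqrt Z},\qquad|\partial_{r_x}\Theta|=\frac{\nu_x|(d^*a)_x|}{4\pi\alpha r_x^3}\leq\frac C{\sqrt Z},$$
and both quantities vanish outside $S'$.
\end{proof}

\subsubsection*{Step 6: Precise upper bounds.}
We now construct a trial state in each charge sector. Let $\sigma$ be the uniform probability on $\Lambda_{R'}$ and let $J=-d(-\Delta)^{-1}\sigma$. Choose $J'$, supported on the bonds $b\subset\Lambda_{R'}$, such that $d^*J'=\sigma-\delta_0$. The function
$$\Xi=\theta_0+\ps{J+J',A}-\ps{J',a}$$
is defined modulo $2\pi$ near $\mathcal G$. It is gauge invariant because $d^*(J+J')=-\delta_0$. Locally it equals $\ps{J,A}+\ps{\sigma,\theta}$ up to a constant. Hence, on $\mathcal G$,
$$|\nabla\Xi|^2=\frac\alpha2D(\sigma,\sigma)+\sum_x\frac{\sigma_x^2}{4r_x^2}\leq\frac C{\log Z}.$$
For $k\in\Z$, the function $\psi_k=e^{ik\Xi}f\Psi_+$ belongs to $\cH_0$ and satisfies $N\psi_k=k\psi_k$. As $f\Psi_+$ is real, the phase adds exactly $k^2\ps{f\Psi_+,|\nabla\Xi|^2f\Psi_+}$ to its energy. By \eqref{IMS},
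$$\ps{\psi_k,(H_+-E_+)\psi_k}\leq CZ^{-1/8}+Ck^2/\log Z.$$
By \eqref{kinetic_+} and \eqref{IMS}, the sum in Lemma \ref{lem_phase} is at most $CZ^{9/32}+C|k|/\sqrt Z$ for $\psi=\psi_k$. Using $e^{i\Theta}\psi_k$ as a trial state, we arrive at
\begin{equation}\label{upper}
E^\nu(Z+k)+E_{\rm vac}\leq E_++C\frac{k^2}{\log Z}+CZ^{-1/16}.
\end{equation}
Since $\psi_0$ is real, $\ps{j,\cE}$ has expectation zero in $e^{i\Theta}\psi_0$. So the lowest eigenvalue $E_K$ of $K$ satisfies
\begin{equation}\label{upper_K}
E_K\leq E_++CZ^{-1/16}.
\end{equation}

\subsubsection*{Step 7: A precise lower bound.}
Let $\Psi$ be a normalized ground state of $K$. By \eqref{upper_K}, Lemma \ref{lem_upper} and \eqref{lower_K},
$$\Big\langle\Psi,\Big(\cP+\sum_{x\in S'}\big(p_x^2+(\rho_x-\nu_x)^2\big)\Big)\Psi\Big\rangle\leq CZ^{9/16}.$$
Therefore \eqref{G_small} and \eqref{IMS} hold for $\Psi$. Let $\psi=e^{-i\Theta}f\Psi\in\cH_0$. We have $\rho_x\psi=e^{-i\Theta}(\rho_x-\nu_x+s_x)f\Psi$, so the sum in Lemma \ref{lem_phase} is at most $CZ^{9/32}$. We deduce that
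\begin{equation}\label{reduction}
E_K\|\psi\|^2\geq\ps{\psi,(H_+-\mu N+\ps{j,\cE})\psi}-CZ^{-1/16}.
\end{equation}

Let $W$ vanish on $\Lambda_R$, equal $\mu$ outside $\Lambda_{2R}$, and be affine in $|x|_\infty$ in between. Then $V=W-\mu$ satisfies $\|dV\|^2\leq C\mu^2R$. By \eqref{Gauss}, we have on $\cH_0$
$$H_+-\mu N+\ps{j,\cE}=H_+-\ps{W,\rho}+\ps{j-dV,\cE}.$$
By Proposition \ref{prop_comp} $(iv)$ and Lemma \ref{lem_B}, this operator is bounded below by
$$E_+(\varepsilon)-C\mu^2R-C\|j\|^2,\qquad E_+(\varepsilon):=\inf{\rm spec}\Big(H_+-\varepsilon\sum_{x\in S}r_x^2\Big).$$
The function $E_+(\cdot)$ is concave, and $E_+(m^2/2)\geq E_+-CZ$ by Lemmas \ref{lem_lower} and \ref{lem_upper}. Thus $E_+(\varepsilon)\geq E_+-C\varepsilon Z\geq E_+-C/Z$. Inserting this in \eqref{reduction}, we obtain
\begin{equation}\label{lower}
E_K\geq E_+-C_2\mu^2\log Z-C\|j\|^2-CZ^{-1/16}.
\end{equation}

\subsubsection*{Step 8: Conclusion.}
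The case $\mu=j=0$ of \eqref{lower} and the case $k=0$ of \eqref{upper} show that
$$E^\nu(Z)+E_{\rm vac}=E_++O(Z^{-1/16}).$$
The upper bound in \eqref{charging} now follows from \eqref{upper}, since $Z^{-1/16}\leq k^2/\log Z$ for $k\neq0$. From \eqref{lower} with $j=0$, we get for all $|\mu|\leq\mu_0$
\begin{equation}\label{final}
E^\nu(Z+k)-E^\nu(Z)\geq\mu k-C_2\mu^2\log Z-CZ^{-1/16}.
\end{equation}
Let us take $\mu_0=m/2$. We choose $\mu=k/(2C_2\log Z)$ if this is allowed, and $\mu=\mu_0\,{\rm sgn}(k)$ otherwise. For $k\neq0$ and $Z$ large, this gives the lower bound in \eqref{charging}. In particular, all the ground states of $H^\nu$ have $N=Z$, which is Theorem \ref{thm_screening} $(i)$. Statement $(iii)$ is \eqref{G_small} for $\mu=j=0$.

Let $\Psi$ be a ground state of $H^\nu$. Let $\overline\cE$ be its mean electric field, set to zero on the bonds with an end in $S$. If $\overline\cE\neq0$, we take $\mu=0$ and $j=-Z^{-1/32}\overline\cE/\|\overline\cE\|$, and use $\Psi$ as a trial state for $K$. By \eqref{lower},
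$$E_+-CZ^{-1/16}\leq E_K\leq E_++CZ^{-1/16}-Z^{-1/32}\|\overline\cE\|.$$
This is \eqref{no_field}.

Finally, let $0<|\mu|<m$ and let $q=Z+k$ minimize $E^\nu(q)-\mu q$. Then $E^\nu(Z+k)-E^\nu(Z)\leq\mu k$. We apply \eqref{final} with $\mu_0=(m+|\mu|)/2$, at the chemical potential $\mu_0\,{\rm sgn}(k)$. This gives $(\mu_0-|\mu|)|k|\leq C\log Z$. On the other hand, let $k_0$ be the integer nearest to $\mu\log Z/(2C)$, where $C$ is the constant in \eqref{charging}. Then
$$-\mu k\leq E^\nu(Z+k)-E^\nu(Z)-\mu k\leq C\frac{k_0^2}{\log Z}-\mu k_0\leq-c\mu^2\log Z.$$
This proves \eqref{excess} and completes the proof of Theorems \ref{thm_screening} and \ref{thm_ion}.\qed

\appendix
\section{Study of the function $F$}
We collect here the properties of the free field which were used above.

\begin{lemma}\label{lem_F}
Let $h=\gh_0^c$. If $F_{\Omega,c}(W)>-\infty$, then $h-W^2\geq0$. If $h-W^2>0$, then
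\begin{equation}\label{formula_F}
F_{\Omega,c}(W)=\frac1{2\pi}\int_\R\log\frac{|\det(h-(W+i\xi)^2)|}{\det(h+\xi^2)}\,d\xi.
\end{equation}
If moreover $W$ is constant, then $F_{\Omega,c}(W)=0$.
\end{lemma}
\begin{proof}
The operator $\sum|\pi_x|^2+h-\ps{W,\rho}$ is the quantization of a quadratic form. Its minimum over the momenta is $\ps{\phi,(h-W^2)\phi}$. If this takes a negative value, coherent states show that the operator is unbounded below.

If $h-W^2>0$, the form is positive definite. Its $2|\Omega|$ normal frequencies are the moduli of the roots $z_l$ of $\det(h-(W+z)^2)$, which are real. The ground state energy is $\frac12\sum_l|z_l|$. Formula \eqref{formula_F} follows from
$$\frac1{2\pi}\int_\R\log\frac{\xi^2+a^2}{\xi^2+b^2}\,d\xi=|a|-|b|.$$
For constant $W$ the roots are $\pm\sqrt{\lambda}-W$, where $\lambda>W^2$ runs over the eigenvalues of $h$. The sum of their moduli does not depend on $W$.
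\end{proof}

\begin{lemma}\label{lem_B}
Let $\Omega\subset\Lambda$ and $c\equiv6+m^2$. Let $W:\Z^3\to\R$ be constant outside a finite set, with $|W|\leq v<m$. Then
$$F_\Omega(W)\geq-\frac{B(\sqrt{m^2-v^2})}{8\pi}\sum_b(W_y-W_x)^2,$$
where the sum is over all the bonds of $\Z^3$.
\end{lemma}
\begin{proof}
We use a lattice form of the worldline representation, for which see e.g.\ \cite{GK}. Let $X_t$ be the random walk generated by the Laplacian of $\Z^3$, and $P_t(x-y)$ its transition function. On a path of duration $s$, let $\overline W$ be the time average of $W(X_t)$, and
$$\mathcal V=\int_0^s(W(X_t)-\overline W)^2dt=\frac1{2s}\int_0^s\!\!\int_0^s(W(X_t)-W(X_{t'}))^2dt\,dt'.$$
Then $\int_0^s(W(X_t)+i\xi)^2dt=\mathcal V+s(\overline W+i\xi)^2$.

In \eqref{formula_F} we insert $\log|\det Y/\det Y'|=\re\int_0^\infty\tr(e^{-sY'}-e^{-sY})\,ds/s$, and then the Feynman-Kac formula. The real part of the difference of the two exponentials is $e^{-s\xi^2}O(s+\xi^2s^2)$ for $s\leq1$, and $O(e^{v^2s-s\xi^2})$ for $s\geq1$. We can therefore integrate first in $\xi$, which gives
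$$-F_\Omega(W)=\int_0^\infty\frac{e^{-m^2s}\,ds}{\sqrt{4\pi}\,s^{3/2}}\sum_{x\in\Omega}\EE_x\big[1(X_s=x,\ X_{[0,s]}\subset\Omega)\,(e^{\mathcal V}-1)\big].$$
We bound $e^{\mathcal V}-1$ by $\mathcal Ve^{v^2s}$ and drop the restriction to $\Omega$. With $Q_t=P_tP_{s-t}$, the Markov property yields
$$\sum_x\EE_x[1(X_s=x)\mathcal V]=\frac12\int_0^sdt\sum_{x,y}Q_t(x-y)(W_x-W_y)^2.$$
The function $Q_t$ has the symmetries of the cube, and $1-\prod_i\cos(k_iy_i)\leq\sum_iy_i^2(1-\cos k_i)$. By Plancherel's formula, the last double sum is thus at most $\sum_b(W_y-W_x)^2$ times
$$\sum_yy_1^2Q_t(y)=4t(s-t)\int_{[-\pi,\pi]^3}\sin^2k_1\;e^{-s\sum_i(2-2\cos k_i)}\frac{dk}{(2\pi)^3}.$$
Integrating in $t$ and $s$, with $\Gamma(5/2)=3\sqrt\pi/4$, we find the constant $B(\sqrt{m^2-v^2})/(8\pi)$.
\end{proof}

\end{document}
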